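# Almost Kähler Four-Manifolds of Constant Negative Hermitian Holomorphic Sectional Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed almost Kähler four-manifolds whose canonical Hermitian connection has constant holomorphic sectional curvature. We derive a family of weighted integral formulas and use it to obtain three integrability criteria when the constant is negative. With no extra hypothesis, we also bound the Nijenhuis tensor and show that $c_1\cdot[\omega]<0$ and $c_1^2>0$. Whether every such manifold is Kähler remains open.

**Contents.** 1. Introduction. 2. Curvature on almost Kähler four-manifolds. 3. A family of integral formulas. 4. On negative curvature. Appendix A. Computations.

## 1. Introduction

A Kähler manifold of constant holomorphic sectional curvature is locally a complex space form. When the Kähler condition is weakened, one can impose the same curvature condition on a Hermitian connection with torsion, and ask whether it forces the torsion to vanish.

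For integrable complex structures and the Chern connection, this question has a long history. Compact surfaces were treated in [BG, ADM]. Compact threefolds with nonzero constant were treated in [QT], and compact manifolds of any dimension with nonzero constant in [CH].

Much less is known for almost Kähler manifolds, where the fundamental form is closed and the torsion of the canonical connection is the Nijenhuis tensor. Lejmi and Upmeier [LU] considered the following question in dimension four.

**Question.** *Is every closed almost Kähler four-manifold of constant Hermitian holomorphic sectional curvature $\kappa$ Kähler?*

Combining Chern–Weil and Seiberg–Witten theory, they showed that the answer is yes if $\kappa\ge0$. For $\kappa<0$ they obtained the same conclusion when the Riemannian Ricci tensor is $J$-invariant.

This paper deals with the negative case. We do not answer the question in full. Our main result gives a positive answer under each of three other hypotheses.

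**Theorem 9.** *Let $(M,g,J,\omega)$ be a closed almost Kähler four-manifold of constant Hermitian holomorphic sectional curvature. Then it is Kähler in each of the following cases:*

1. *the Hermitian Ricci form is $J$-invariant;*
2. *the Riemann tensor vanishes whenever its four arguments are of type $(1,0)$;*
3. *the Hermitian scalar curvature is constant along the Kähler nullity $\{\xi\in TM:\nabla^g_\xi J=0\}$, on the open set where the Nijenhuis tensor is nonzero.*

Condition (2) is the vanishing of the Weyl component usually denoted $W_3^+$ (see [AAD]). Condition (3) holds, in particular, if the Nijenhuis tensor has constant length.

The proof starts from the Bianchi identities. They determine the $(1,1)$-part of the curvature algebraically and impose a matrix equation of second order on the torsion. The trace of this equation is a divergence. We use instead its component along the Kähler nullity, integrated against a fractional power of the length of the torsion. The resulting formula has only one term of unfavourable sign, and each of the three hypotheses absorbs it.

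The same family of formulas restricts any possible counterexample. Let $\nu$ be the squared length of the torsion, normalized as in Section 2.

**Theorem 10.** *Let $(M,g,J,\omega)$ be a closed almost Kähler four-manifold of constant Hermitian holomorphic sectional curvature $\kappa<0$. Then*
$$3\int_M\nu^{11/5}\,dV\le|\kappa|\int_M\nu^{6/5}\,dV,$$
*and*
$$c_1\cdot[\omega]\le\frac{17}{12\pi}\,\kappa\operatorname{Vol}(M)<0,\qquad c_1^2\ge\frac{95}{96\pi^2}\,\kappa^2\operatorname{Vol}(M)>0 .$$

For a ball quotient, the last two inequalities become equalities if $17$ and $95$ are replaced by $18$ and $108$.

Proving integrability of almost Kähler structures by an integral formula goes back to Sekigawa [Sek]. Frames adapted to the Kähler nullity are a standard tool in dimension four [AAD]. Fractional powers of the length of a tensor play a similar role in [Der, GL].

Section 2 derives the pointwise identities, Section 3 the integral formulas, and Section 4 the two theorems. Two calculations are deferred to Appendix A.

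**Notation and conventions.** Manifolds are smooth and connected. Indices take the values $1,2$, and repeated indices are summed. A local unitary frame $e_1,e_2$ of $T^{1,0}M$ has dual coframe $\theta^1,\theta^2$, and
$$\omega=i\,\theta^j\wedge\bar\theta^j,\qquad\Theta=\theta^1\wedge\theta^2,\qquad dV=\Theta\wedge\bar\Theta .$$
The symbols $\nabla_j$ and $\nabla_{\bar j}$ denote components of covariant derivatives, and $\square=\nabla_j\nabla_{\bar j}$. We write $S^*$ for the adjoint of a matrix $S$, and $U_{kl}$ for the matrix whose only nonzero entry is a $1$ in row $k$ and column $l$.

For complex numbers we abbreviate
$$z\cdot w:=\operatorname{Re}(z\bar w),\qquad z^2:=z\cdot z=|z|^2 .$$

## 2. Curvature on almost Kähler four-manifolds

Let $(M,g,J,\omega)$ be an almost Kähler four-manifold, with Levi-Civita connection $\nabla^g$.

**Definition 1.** The **canonical connection** is $\nabla=\nabla^g-\frac12J(\nabla^gJ)$. If $\Omega$ is its curvature on $T^{1,0}M$, then the **Hermitian Ricci form** is $i\operatorname{tr}\Omega$. The **Hermitian holomorphic sectional curvature** of a unit $(1,0)$-vector $Z$ is $g(\Omega(Z,\bar Z)Z,\bar Z)$.

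The torsion of $\nabla$ is a constant multiple of the Nijenhuis tensor [Gau]. Hence
$$d^\nabla\theta^i=v^i\,\bar\Theta$$
for a section $v$ of $T^{1,0}M\otimes\Lambda^{0,2}$, and the structure is Kähler if and only if $v=0$. We set
$$\nu=|v|^2,\quad P_{ij}=v^i\bar v^j,\quad X^i_j=\nabla_jv^i,\quad Y^i_j=\nabla_{\bar j}v^i,\quad t=\operatorname{tr}X,\quad\alpha=v^1\theta^2-v^2\theta^1 .$$
Then $d^\nabla\Theta=\bar\Theta\wedge\alpha$ and $d^\nabla(\theta^k\wedge\bar\theta^l)=0$.

For a $(1,0)$-vector field $W$, the form $(\nabla_jW^j)\,dV$ is the differential of $(W^1\theta^2-W^2\theta^1)\wedge\bar\Theta$. So the divergence theorem holds for $\nabla$ with no torsion term.

From now on, the Hermitian holomorphic sectional curvature is a constant $\kappa$. The next lemma is a frame version of the description of this condition in [LU].

**Lemma 2.** *The curvature is $\Omega=X\,\bar\Theta-X^*\,\Theta+R_{k\bar l}\,\theta^k\wedge\bar\theta^l$, where*
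$$R_{k\bar l}=\Big(\frac\kappa2-\frac\nu4\Big)U_{kl}+\frac12\delta_{kl}P+\Big(\Big(\frac\kappa2+\frac\nu4\Big)\delta_{kl}-\frac12P_{lk}\Big)I.\tag{1}$$

*Proof.* The first Bianchi identity reads
$$\Omega^i_j\wedge\theta^j=X^i_j\,\theta^j\wedge\bar\Theta+v^i\,\Theta\wedge\bar\alpha .$$
Its $(1,2)$-part gives $\Omega^{0,2}=X\bar\Theta$. Since $\Omega$ is skew-Hermitian, $\Omega^{2,0}=-X^*\Theta$. Its $(2,1)$-part gives
$$(R_{2\bar l})^i_1-(R_{1\bar l})^i_2=v^i\bar\alpha_l .\tag{2}$$

Two Hermitian tensors that satisfy (2) and have the same holomorphic sectional curvature differ by a tensor with the Kähler symmetries and zero holomorphic sectional curvature. By polarization they are equal. It therefore suffices to check (1) in one frame.

Take $v=(\sqrt\nu,0)$ and put $b=\frac\kappa2-\frac\nu4$. Then (1) becomes
$$R_{1\bar1}=\operatorname{diag}(\kappa,b),\quad R_{2\bar2}=\operatorname{diag}(b+\nu,\kappa),\quad R_{1\bar2}=bU_{12},\quad R_{2\bar1}=bU_{21}.\tag{3}$$
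These matrices satisfy (2). Their holomorphic sectional curvature is $\kappa$, because $4b+\nu=2\kappa$. ∎

Taking the trace of (1), we obtain
$$\rho_{k\bar l}:=\operatorname{tr}R_{k\bar l}=\Big(\frac{3\kappa}2+\frac{3\nu}4\Big)\delta_{kl}-P_{lk}.\tag{4}$$
In particular, the Hermitian scalar curvature is $\rho_{j\bar j}=3\kappa+\nu/2$. The Hermitian Ricci form is $J$-invariant if and only if $t=0$.

For a section $\xi$ of an associated bundle, the Ricci identities are
$$\nabla_j\nabla_{\bar m}\xi-\nabla_{\bar m}\nabla_j\xi=R_{j\bar m}\bullet\xi,\qquad\nabla_1\nabla_2\xi-\nabla_2\nabla_1\xi+\bar v^m\nabla_{\bar m}\xi=-X^*\bullet\xi .\tag{5}$$
Here $\bullet$ is the induced action. Because of the factor $\Lambda^{0,2}$, a matrix $S$ acts by
$$S\bullet v=Sv+(\operatorname{tr}S)v,\qquad S\bullet X=[S,X]+(\operatorname{tr}S)X .$$

**Proposition 3.** *We have*
$$\nabla_kX=\alpha_kX^*+\nabla_{\bar1}R_{k\bar2}-\nabla_{\bar2}R_{k\bar1},\tag{6}$$
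*and*
$$K+W+W^*+tX^*+\bar tX+[X^*,X]=0,\tag{7}$$
*where $W=\bar v^m\nabla_{\bar m}X$ and*
$$K=\frac12\square P+\frac14(\nabla_l\nabla_{\bar k}\nu)\,U_{kl}+\frac12\big(\nabla_l\nabla_{\bar k}P_{lk}-\square\nu\big)I .$$

*Proof.* Equation (6) is the $(1,2)$-part of the second Bianchi identity $d^\nabla\Omega=0$.

Differentiate (6) and antisymmetrize. Since $\alpha_2=v^1$ and $\alpha_1=-v^2$, this gives
$$\nabla_1\nabla_2X-\nabla_2\nabla_1X=\nabla_j(v^jX^*)+\square R_{k\bar k}-\nabla_l\nabla_{\bar k}R_{k\bar l}.$$
The first term on the right is $tX^*+W^*$. As $\kappa$ is constant, (1) gives
$$\square R_{k\bar k}=\square P-\tfrac14(\square\nu)I,$$
$$\nabla_l\nabla_{\bar k}R_{k\bar l}=-\tfrac14(\nabla_l\nabla_{\bar k}\nu)U_{kl}+\tfrac12\square P+\big(\tfrac14\square\nu-\tfrac12\nabla_l\nabla_{\bar k}P_{lk}\big)I .$$
The difference of these two expressions is $K$. By (5), the left-hand side equals $-W-[X^*,X]-\bar tX$, and (7) follows. ∎

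We now restrict to the open set $M^\circ=\{v\ne0\}$.

**Definition 4.** A unitary frame at a point of $M^\circ$ is **adapted** if $v=(a,0)$ with $a=\sqrt\nu$. In such a frame we define complex numbers $A,\dots,H$ by
$$X=a\begin{pmatrix}A&D\\G&C\end{pmatrix},\qquad\bar Y=a\begin{pmatrix}B&E\\F&H\end{pmatrix},$$
where the upper index labels the rows. We also set $\sigma_j=\nabla_j\log\nu$, so that
$$\sigma_1=A+B,\qquad\sigma_2=D+E,$$
and
$$p=a^{-1}\operatorname{Re}\nabla_{\bar1}X^1_1,\qquad q=a^{-1}\operatorname{Re}\nabla_{\bar2}X^1_2,\qquad r=a^{-1}\operatorname{Re}\nabla_{\bar1}X^2_2 .$$

Adapted frames exist at every point of $M^\circ$. They are unique up to $(\theta^1,\theta^2)\mapsto(\lambda\theta^1,\lambda^{-2}\theta^2)$ with $|\lambda|=1$. This change multiplies $A,B,C,\sigma_1$ by $\lambda^{-1}$ and $D,E,F,\sigma_2$ by $\lambda^2$. It preserves $G^2,H^2,p,q,r$. Thus all the real expressions below are well-defined functions on $M^\circ$.

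**Lemma 5.** *In an adapted frame:*

1. $\nabla_1t=\nu\,\overline{(\tfrac14\sigma_2-F)}$ *and* $\nabla_2t=\nu\,\overline{(A+2C+\tfrac34\sigma_1)}$;
2. $g(R^g(e_1,e_2)e_1,e_2)=a(F-E)$;
3. *the Kähler nullity is the real plane underlying $\mathbb Ce_2$.*

*Proof.* The first derivatives of $P$ are
$$\nabla_{\bar m}P_{11}=\nu\bar\sigma_m,\qquad\nabla_{\bar m}P_{22}=0,\qquad\nabla_{\bar1}P_{21}=\nu\bar F,\qquad\nabla_{\bar2}P_{12}=\nu\bar C .$$
Taking the trace of (6) and using (4) gives (1) of the statement.

Let $\Gamma=\nabla^g-\nabla$, which anticommutes with $J$. As a trilinear form, the torsion $T$ has type $(3,0)+(0,3)$, and its cyclic sum vanishes. The Koszul formula then gives $g(\Gamma_\xi\eta,\zeta)=g(T(\eta,\zeta),\xi)$. Hence, for $\eta,\zeta$ of type $(1,0)$,
$$g(\Gamma_\xi\eta,\zeta)=\Theta(\eta,\zeta)\,\bar v^j\theta^j(\xi).$$
This proves (3) of the statement.

Finally, the part of $R^g$ that anticommutes with $J$ is $d^\nabla\Gamma$. Therefore
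$$g(R^g(e_1,e_2)e_1,e_2)=\nabla_1\bar v^2-\nabla_2\bar v^1=a(F-E).\qquad∎$$

The following identity is the $(2,2)$-entry of (7). Its proof is in Appendix A.

**Proposition 6.** *The function*
$$I_0:=3r-\frac q2+\frac{11}4C^2+3A\cdot C+\frac34D^2-\frac14E^2+E\cdot F-G^2+\frac34H^2-\frac\kappa4-\frac\nu2$$
*vanishes on $M^\circ$.*

## 3. A family of integral formulas

From now on $M$ is closed. To eliminate the second derivatives from $I_0$, we need the following identities.

**Lemma 7.** *Let $\gamma>1$ and $\delta=\gamma-1$. Then $\int_{M^\circ}\nu^\gamma I_j\,dV=0$ for each of the functions*
$$\begin{aligned}
I_1&=p+A^2+G^2+A\cdot C+D\cdot F+\delta\,A\cdot\sigma_1,\\
I_2&=q+D^2+C^2-A\cdot C-D\cdot F+\delta\,D\cdot\sigma_2,\\
I_3&=p+B^2+F^2+B\cdot C+E\cdot F+\delta\,B\cdot\sigma_1+\tfrac52\kappa-\tfrac14\nu,\\
I_4&=q+E^2+H^2-B\cdot C-E\cdot F+\delta\,E\cdot\sigma_2+2\kappa+\tfrac32\nu,\\
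I_5&=p+r+(A+C)^2+\delta\,(A+C)\cdot\sigma_1,\\
I_6&=p+r+B^2+H^2+2E\cdot F+\delta\,(B\cdot\sigma_1+F\cdot\sigma_2)+3\kappa-\tfrac12\nu,\\
I_7&=\big(2A+3C+\tfrac34\sigma_1\big)\cdot\sigma_1+\big(F-\tfrac14\sigma_2\big)\cdot\sigma_2 .
\end{aligned}$$

*Proof.* On $M^\circ$, consider the projection $\Pi=P/\nu$ and the $(1,0)$-forms
$$\xi_j=\bar v^iX^i_j/\nu,\qquad\eta_j=v^i\,\overline{Y^i_j}/\nu .$$
In an adapted frame, $\xi=(A,D)$, $\eta=(B,E)$, and
$$\nabla_{\bar m}\Pi_{1m}=\bar C,\qquad\nabla_{\bar m}\Pi_{2m}=\bar F .$$
By (3),
$$R_{1\bar1}\bullet v=a\big(\tfrac52\kappa-\tfrac14\nu,\,0\big),\quad R_{2\bar2}\bullet v=a\big(2\kappa+\tfrac32\nu,\,0\big),\quad R_{2\bar1}\bullet v=a\big(0,\,\tfrac12\kappa-\tfrac14\nu\big).\tag{8}$$
By (5), we have $\nabla_jY^i_m=\nabla_{\bar m}X^i_j+(R_{j\bar m}\bullet v)^i$.

With these formulas, the Leibniz rule shows that $\nu^\gamma I_1,\dots,\nu^\gamma I_6$ are the real parts of the following divergences, in this order:
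$$\nabla_{\bar m}(\nu^\gamma\xi_j\Pi_{jm}),\qquad\nabla_{\bar m}(\nu^\gamma\xi_j(I-\Pi)_{jm}),\qquad\nabla_{\bar m}(\nu^\gamma\eta_j\Pi_{jm}),$$
$$\nabla_{\bar m}(\nu^\gamma\eta_j(I-\Pi)_{jm}),\qquad\nabla_{\bar m}(\nu^{\gamma-1}t\,\bar v^m),\qquad\nabla_j(\nu^{\gamma-1}Y^j_m\bar v^m).$$

To integrate them, choose cutoff functions $\chi_\varepsilon(\nu)$ that vanish for $\nu\le\varepsilon$, equal $1$ for $\nu\ge2\varepsilon$, and satisfy $0\le\chi_\varepsilon\le1$ and $|\chi_\varepsilon'|\le2/\varepsilon$. The six fields are $O(\nu^{\gamma-1/2})$, while $|d(\chi_\varepsilon(\nu))|=O(\nu^{-1/2})$. The errors caused by the cutoff are therefore $O(\varepsilon^{\gamma-1})$. All the functions $\nu^\gamma I_j$ are bounded, so we may let $\varepsilon\to0$.

For $I_7$, note that $t\bar\Theta=\operatorname{tr}\Omega^{0,2}$ is a globally defined form, with
$$d(t\bar\Theta)=\nabla_kt\;\theta^k\wedge\bar\Theta+t\,\Theta\wedge\bar\alpha .$$
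Choose $f$ with $f'(\nu)=\chi_\varepsilon(\nu)\nu^{\gamma-2}$. Stokes' theorem gives
$$0=\int_Md(f(\nu))\wedge d(t\bar\Theta)=\int_M\chi_\varepsilon\,\nu^{\gamma-1}\big(\sigma_1\nabla_2t-\sigma_2\nabla_1t+a\,t\,\bar\sigma_1\big)\,dV .$$
By Lemma 5(1), the real part of the integrand is $\chi_\varepsilon\nu^\gamma I_7$. Letting $\varepsilon\to0$ finishes the proof. ∎

**Proposition 8.** *For every $\gamma>1$ and $m\in\mathbb R$,*
$$\int_{M^\circ}\nu^\gamma\Big[Q_1+Q_2+(1-2m)G^2+\Big(4m-\frac14\Big)\kappa+\Big(\frac18+\frac{3m}2\Big)\nu\Big]dV=0,\tag{9}$$
*where*
$$\begin{aligned}
Q_1&=C^2+\Big(\frac{11}4-2\gamma+4\gamma m\Big)C\cdot\sigma_1+\frac74\gamma m\,\sigma_1^2,\\
Q_2&=(D+F-\gamma m\sigma_2)^2+2mF^2+\Big(\frac34-\gamma+2\gamma m\Big)F\cdot\sigma_2+\Big(\frac{\gamma-1}4+\frac{3\gamma m}4-\gamma^2m^2\Big)\sigma_2^2 .
\end{aligned}$$

*Proof.* The expression in brackets equals
$$I_0+(2-2m)I_1+\big(\tfrac14-m\big)I_2+(1+2m)I_3+\big(\tfrac14+m\big)I_4+(m-2)I_5-(1+m)I_6+\gamma m\,I_7,\tag{10}$$
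as we check in Appendix A. Now apply Proposition 6 and Lemma 7. ∎

## 4. On negative curvature

We use Proposition 8 with $\gamma=6/5$ and two values of $m$. The first value removes $\kappa$ from the formula.

**Theorem 9.** *Let $(M,g,J,\omega)$ be a closed almost Kähler four-manifold of constant Hermitian holomorphic sectional curvature. Then it is Kähler in each of the following cases:*

1. *the Hermitian Ricci form is $J$-invariant;*
2. *the Riemann tensor vanishes whenever its four arguments are of type $(1,0)$;*
3. *the Hermitian scalar curvature is constant along the Kähler nullity on $M^\circ$.*

*Proof.* Take $\gamma=6/5$ and $m=1/16$ in (9). Completing squares, we obtain
$$\int_{M^\circ}\nu^{6/5}\Big[\Big(C+\frac{13}{40}\sigma_1\Big)^2+\frac{41}{1600}\sigma_1^2+\frac78G^2+Q_2+\frac7{32}\nu\Big]dV=0,\tag{11}$$
where
$$Q_2=\Big(D+F-\frac3{40}\sigma_2\Big)^2+\frac18\Big(F-\frac65\sigma_2\Big)^2-\frac{127}{1600}\sigma_2^2 .$$
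If $Q_2\ge0$, then the integrand of (11) is strictly positive on $M^\circ$. So $M^\circ$ is empty and the structure is Kähler. It remains to check that $Q_2\ge0$ in each case.

In case (1) we have $t\equiv0$. Lemma 5(1) gives $F=\sigma_2/4$, and hence
$$Q_2\ge\Big(\frac{361}{3200}-\frac{127}{1600}\Big)\sigma_2^2\ge0 .$$

In case (2), Lemma 5(2) gives $F=E$. Then $D+F=\sigma_2$, and
$$Q_2\ge\Big(\frac{1369}{1600}-\frac{127}{1600}\Big)\sigma_2^2\ge0 .$$

In case (3), recall that the Hermitian scalar curvature is $3\kappa+\nu/2$. By Lemma 5(3), the hypothesis means that $\sigma_2=0$, and so $Q_2\ge0$. ∎

When $\kappa<0$, the manifolds in Theorem 9 are thus compact quotients of the complex hyperbolic plane.

The second value of $m$ makes all the derivative terms nonnegative.

**Theorem 10.** *Let $(M,g,J,\omega)$ be a closed almost Kähler four-manifold of constant Hermitian holomorphic sectional curvature $\kappa<0$. Then*
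$$3\int_M\nu^{11/5}\,dV\le|\kappa|\int_M\nu^{6/5}\,dV,$$
*and*
$$c_1\cdot[\omega]\le\frac{17}{12\pi}\,\kappa\operatorname{Vol}(M),\qquad c_1^2\ge\frac{95}{96\pi^2}\,\kappa^2\operatorname{Vol}(M).$$

*Proof.* Take $\gamma=6/5$ and $m=1/12$. Then
$$Q_1=C^2+\frac34C\cdot\sigma_1+\frac7{40}\sigma_1^2,\qquad Q_2=\Big(D+F-\frac{\sigma_2}{10}\Big)^2+\frac16F^2-\frac14F\cdot\sigma_2+\frac{23}{200}\sigma_2^2 .$$
Both forms are nonnegative, because $\frac9{16}<\frac7{10}$ and $\frac1{16}<\frac{23}{300}$. So (9) gives
$$\int_M\nu^{6/5}(\kappa+3\nu)\,dV\le0,\tag{12}$$
which is the first inequality.

By Hölder's inequality, the $L^{11/5}$-norm of $\nu$ for the normalized volume is at most $|\kappa|/3$. Hence the mean of $\nu$ is at most $|\kappa|/3$, and the mean of $\nu^2$ is at most $\kappa^2/9$.

The class $c_1$ is represented by $\frac i{2\pi}\operatorname{tr}\Omega$. By (4), the matrix $(\rho_{k\bar l})$ has eigenvalues $\frac32\kappa-\frac14\nu$ and $\frac32\kappa+\frac34\nu$. Therefore
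$$c_1\cdot[\omega]=\frac1{2\pi}\int_M\Big(3\kappa+\frac\nu2\Big)dV\le\frac{17}{12\pi}\,\kappa\operatorname{Vol}(M),$$
and
$$c_1^2=\frac1{2\pi^2}\int_M\Big(\frac94\kappa^2+\frac34\kappa\nu-\frac3{16}\nu^2+|t|^2\Big)dV\ge\frac1{2\pi^2}\Big(\frac94-\frac14-\frac1{48}\Big)\kappa^2\operatorname{Vol}(M).\qquad∎$$

*Remark.* Inequality (12) holds for every $\kappa$. For $\kappa\ge0$ it forces $\nu=0$, which recovers that case of [LU] without Seiberg–Witten theory.

*Remark.* The only negative term in (11) is $-\frac{127}{1600}\sigma_2^2$. In particular, hypothesis (3) of Theorem 9 can be weakened to $\sigma_2^2\le\frac52\nu$. We have not been able to absorb this term in general, and this is the point at which our argument falls short of a complete answer to the Question.

## Appendix A. Computations

*Proof of Proposition 6.* Write $\mathcal H^{ik}_{jm}=\nabla_j\nabla_{\bar m}P_{ik}$. By the Leibniz rule and (5),
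$$\mathcal H^{ik}_{jm}=\big(\nabla_{\bar m}X^i_j+(R_{j\bar m}\bullet v)^i\big)\bar v^k+Y^i_m\overline{Y^k_j}+X^i_j\overline{X^k_m}+v^i\,\overline{\nabla_{\bar j}X^k_m}.$$
In an adapted frame, using (8), this gives
$$\begin{aligned}
\mathcal H^{22}_{22}&=\nu\,(H^2+C^2),\\
\mathcal H^{11}_{22}&=\nu\big(2q+2\kappa+\tfrac32\nu+D^2+E^2\big),\\
\mathcal H^{21}_{21}+\mathcal H^{12}_{12}&=\nu\big(2r+\tfrac12\kappa-\tfrac14\nu+2E\cdot F+2A\cdot C\big).
\end{aligned}$$
Since $\nu=P_{11}+P_{22}$, the $(2,2)$-entry of $K$ is
$$\begin{aligned}
K_{22}&=\tfrac12\big(\mathcal H^{22}_{11}+\mathcal H^{22}_{22}\big)+\tfrac14\big(\mathcal H^{11}_{22}+\mathcal H^{22}_{22}\big)+\tfrac12\big(\mathcal H^{21}_{21}+\mathcal H^{12}_{12}-\mathcal H^{11}_{22}-\mathcal H^{22}_{11}\big)\\
&=\tfrac34\mathcal H^{22}_{22}-\tfrac14\mathcal H^{11}_{22}+\tfrac12\big(\mathcal H^{21}_{21}+\mathcal H^{12}_{12}\big).
\end{aligned}$$
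The other terms of (7) have $(2,2)$-entries
$$(W+W^*)_{22}=2\nu r,\qquad(tX^*+\bar tX)_{22}=2\nu\,(A+C)\cdot C,\qquad[X^*,X]_{22}=\nu\,(D^2-G^2).$$
The sum of all these entries is $\nu I_0$. ∎

*Expansion of (10).* The coefficients of $p,q,r$ and $H^2$ vanish. Those of $G^2$, $\kappa$ and $\nu$ are $1-2m$, $4m-\frac14$ and $\frac18+\frac32m$.

Leaving out $I_7$, the terms in $A,B,C,\sigma_1$ are
$$C^2+m(B^2-A^2)+\big(\tfrac34+m\big)(A+B)\cdot C+\delta m\,(B-A)\cdot\sigma_1+\delta(m-2)\,C\cdot\sigma_1 .$$
Since $A+B=\sigma_1$, this equals
$$C^2+\gamma m\,(\sigma_1^2-2A\cdot\sigma_1)+\big(\tfrac34+m+\delta(m-2)\big)C\cdot\sigma_1 .$$
Adding the contribution $\gamma m\,(2A+3C+\frac34\sigma_1)\cdot\sigma_1$ of $I_7$ eliminates $A$ and gives $Q_1$.

Again leaving out $I_7$, the terms in $D,E,F,\sigma_2$ are
$$\begin{aligned}
&(1-m)D^2+mE^2+(1+2m)F^2+\big(\tfrac74-m\big)D\cdot F-\big(\tfrac14+m\big)E\cdot F\\
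&\qquad+\delta\Big(\big(\tfrac14-m\big)D+\big(\tfrac14+m\big)E-(1+m)F\Big)\cdot\sigma_2 .
\end{aligned}$$
Substitute $E=\sigma_2-D$ and add the contribution $\gamma m\,(F-\frac14\sigma_2)\cdot\sigma_2$ of $I_7$. The result is
$$D^2+2D\cdot F+(1+2m)F^2-2\gamma m\,D\cdot\sigma_2+\big(\tfrac34-\gamma\big)F\cdot\sigma_2+\Big(\frac{\gamma-1}4+\frac{3\gamma m}4\Big)\sigma_2^2,$$
which is $Q_2$. ∎
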